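\documentclass[journal,12pt,draftcls,onecolumn]{IEEEtran}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Tt}{{\sf T}^3}
\newcommand{\Ct}{C_{{\sf T}^3}}
\newcommand{\Cd}{C_{\rm det}}
\newcommand{\Cy}{C_{\rm dyn}}
\newcommand{\Cl}{C_{\rm LP}}
\newcommand{\AP}{{\sf AP}}

\begin{document}
\title{\Large Timely Throughput of Heterogeneous Wireless Networks: The Exact Gap of the Deterministic Relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ access points (\AP s) that serve $M$ clients over packet erasure channels, with a deadline of $\tau$ time-slots. Lashgari and Avestimehr compared the maximum total timely throughput $\Ct$ of this network with the value $\Cd$ of a deterministic packing problem, and proved that $\Cd-2\sqrt{N(\Cd+N/4)}<\Ct<\Cd+N$. We determine the exact set of values that $\Ct$ can take, for every $N$, $\tau$ and $\Cd$. In particular,
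\[
\Cd-\Ct\le\sqrt{\frac{N\Cd}{2\pi}\Big(1-\frac{\Cd}{N\tau}\Big)},
\]
and the constant $1/\sqrt{2\pi}$ is optimal. The set of values is the same when the \AP s may share packets and coordinate in every slot. We then give a polynomial-time algorithm whose static assignment is within $\sqrt{N\Cy/(2e)}$ of the capacity $\Cy$ under such coordination. This constant is optimal even for the best static assignment. Finally, we show that the whole timely throughput region is within Euclidean distance $\sqrt N$ of its deterministic counterpart, with optimal constants in both directions.
\end{abstract}

\begin{IEEEkeywords}
Heterogeneous wireless networks, timely throughput, deterministic relaxation, scheduling, LP rounding.
\end{IEEEkeywords}

\section{\large Introduction}

A wireless device can often reach several access points on different frequency bands. For real-time traffic, where a late packet is useless, one would like to know how much these connections can deliver and how the packets should be divided among them. A natural measure is the \emph{timely throughput} of Hou, Borkar and Kumar \cite{HBK}, the average number of packets that arrive before their deadline.

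Lashgari and Avestimehr \cite{LA} studied this measure for $N$ access points (\AP s), $M$ clients and a common deadline of $\tau$ slots. They replaced each erasure channel of success probability $p$ by a link with fixed delay $1/p$, which turns scheduling into a packing problem. Their main theorem relates the value $\Cd$ of that problem to the true capacity $\Ct$:
\begin{equation}\label{old}
\Cd-2\sqrt{N\big(\Cd+\tfrac N4\big)}<\Ct<\Cd+N.
\end{equation}
They showed that the lower bound has the right order. However, it is vacuous for $\Cd\le(2+\sqrt5)N$, and its leading constant is more than five times that of their example. Moreover, (\ref{old}) assumes that the packets are split among the \AP s in advance. The gain from lifting this restriction was examined in \cite{LA} only numerically.

This paper makes three contributions. First, we replace (\ref{old}) by an exact statement: for every $N$, $\tau$ and $\Cd$ we find the set of possible values of $\Ct$, and we show that the capacity $\Cy$ without the splitting restriction has the same set of possible values (Theorem~\ref{main}). Second, we give a polynomial-time algorithm whose loss against the linear programming (LP) bound is optimal at every load. It follows that splitting costs at most $\sqrt{N\Cy/(2e)}$, and this constant cannot be improved (Theorem~\ref{algthm}). Third, we pass from the total throughput to the entire capacity region, where the gap depends on $N$ alone (Theorem~\ref{region}).

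The first two results rest on one extremal inequality. Among all lists of packets with a given expected length and expected total service time $\tau$, a list with identical channels has the fewest expected timely deliveries. We prove this even when one packet is present only with some probability, which is the form needed for rounding an LP solution.

{\bf Related Work:} The closest work is \cite{LA}, and we know of no later improvement of (\ref{old}). The network that attains our lower bound is the example of \cite[App.~A]{LA}; what is new is that no network is worse. Other work on timely throughput treats general traffic at one \AP\ \cite{Deng} and multihop networks \cite{TG}. For exponential service times, \cite{DFM} compares online with clairvoyant scheduling, which is a different benchmark. The Poisson limit of our loss function is familiar from correlation gaps \cite{Yan}.

Several of our tools are standard. LP bounds on adaptive policies are used for the stochastic knapsack problem in \cite{DGV}. Rounding with one extra job per machine goes back to \cite{LST,ST}, and the removal of cycles from a fractional assignment appears, for example, in \cite{SS}. Differentiating a distribution function in its scale parameters and then using unimodality is the method of \cite{BDHP,RS} for tails of gamma sums. We combine it with the variation-diminishing property of totally positive kernels \cite{Karlin}.

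\section{\large Network Model and Problem Formulation}

We use the model of \cite{LA}, together with its dynamic variant from \cite[Sec.~VI-C]{LA}.

\subsection{Network Model and Timely Throughput}

Time is divided into intervals of $\tau$ slots. At the start of an interval there is one packet for each of the $M$ clients, and the packets expire when the interval ends. In each slot, each \AP\ sends one packet or stays idle. A transmission from $\AP_i$ to client $j$ succeeds with probability $p_{ij}$, independently of all other transmissions, and its outcome is known at the end of the slot.

\begin{definition}
A \emph{dynamic policy} may let any \AP\ send any packet in any slot, based on all earlier outcomes and on its own randomness. A \emph{splitting policy} gives each packet to at most one \AP\ before the interval begins. A \emph{greedy static policy} fixes disjoint sets $S_1,\dots,S_N$ of clients, and $\AP_i$ serves $S_i$ in decreasing order of $p_{ij}$, repeating each packet until it is delivered.
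\end{definition}

Let $f_i(S)$ be the expected number of deliveries in an interval when $\AP_i$ serves $S$ in this greedy order. For a policy $\eta$, let $R_j(\eta)$ be the probability that packet $j$ is delivered in the interval, and put $\Tt(\eta)=\sum_jR_j(\eta)$. These are also the long-run averages when $\eta$ is repeated. Optimizing long-run throughput reduces to optimizing over one interval \cite[Lemma~1 and Sec.~VI-C]{LA}, so we work with one interval throughout.

\subsection{Main Problem}

The quantities of interest are
\[
\Ct\triangleq\max_{\eta\ \rm splitting}\Tt(\eta),\qquad \Cy\triangleq\max_{\eta\ \rm dynamic}\Tt(\eta).
\]
Clearly $\Ct\le\Cy\le N\tau$. We write $\mathcal C$ and $\mathcal C_{\rm dyn}$ for the corresponding sets of vectors $(R_1,\dots,R_M)$. Both are polytopes, because there are finitely many deterministic policies.

\section{\large Deterministic Relaxation and Statement of Main Results}

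\subsection{Deterministic Relaxation}

Consider the constraints
\begin{equation}\label{LP}
\sum_{j}\frac{x_{ij}}{p_{ij}}\le\tau\quad\text{for all }i,\qquad \sum_i x_{ij}\le1\quad\text{for all }j,\qquad x_{ij}\ge0,
\end{equation}
where $x_{ij}$ is fixed to zero and omitted if $p_{ij}=0$. The maximum of $\sum_{i,j}x_{ij}$ is denoted by $\Cd$ over integer solutions and by $\Cl$ over real solutions. We call an integer solution a \emph{packing}, and identify it with the disjoint sets $S_i=\{j:x_{ij}=1\}$.

For $0\le\lambda\le\tau$, let $X_\lambda$ be binomial with $\tau$ trials and mean $\lambda$, and define
\[
D_\tau(\lambda)\triangleq E(\lambda-X_\lambda)^+=\lambda-E\min\{\lambda,X_\lambda\}.
\]
For an integer $l$, this is the expected number of packets lost by an \AP\ that holds $l$ packets, each with success probability $l/\tau$. Let $\bar D_\tau$ be the piecewise linear function that agrees with $D_\tau$ at $0,1,\dots,\tau$. Let $\hat D_\tau$ be the least concave majorant of $D_\tau$ on $[0,\tau]$. The following facts are proved in Appendix~\ref{appD}.

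\begin{lemma}\label{Dfacts}
\begin{enumerate}
\item[(a)] For integers $0\le l\le\tau$, we have $D_\tau(l)=l(1-l/\tau)\Pr(X_l=l)\le l/e$.
\item[(b)] $\bar D_\tau$ is concave, and $\bar D_\tau(\lambda)\le\sqrt{\lambda(1-\lambda/\tau)/(2\pi)}$. Moreover, $D_{l^2}(l)/\sqrt l\to1/\sqrt{2\pi}$ as $l\to\infty$.
\item[(c)] $\lambda-\hat D_\tau(\lambda)$ is nondecreasing, and $\hat D_\tau(\lambda)\le\sqrt{\lambda/(2e)}$. Moreover, $\hat D_\tau(\lambda)\le(1+o(1))\sqrt{\lambda/(2\pi)}$ as $\lambda\to\infty$, uniformly in $\tau\ge\lambda$.
\end{enumerate}
\end{lemma}

\subsection{Main Results}

If $\Cd=N\tau$, then every \AP\ has $\tau$ packets on perfect channels, and $\Ct=\Cy=N\tau$. Our main theorem settles all other cases.

\begin{theorem}\label{main}
Every network with $\Cd<N\tau$ satisfies
\begin{equation}\label{new}
\Cd-N\bar D_\tau\Big(\frac{\Cd}{N}\Big)\;\le\;\Ct\;\le\;\Cy\;<\;\min\{\Cd+N,\;N\tau\}.
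\end{equation}
Conversely, let $N$, $\tau$ and an integer $0\le C<N\tau$ be given. For every real $c$ with
\[
C-N\bar D_\tau(C/N)\le c<\min\{C+N,N\tau\},
\]
there is a network with $N$ \AP s and deadline $\tau$ for which $\Cd=C$ and $\Ct=\Cy=c$.
\end{theorem}

Lemma~\ref{Dfacts} turns this into closed-form bounds.

\begin{corollary}\label{closed}
Every network satisfies $\Ct\ge(1-1/e)\,\Cd$ and
\[
\Cd-\sqrt{\frac{N\Cd}{2\pi}\Big(1-\frac{\Cd}{N\tau}\Big)}\le\Ct\le\Cy<\Cd+N.
\]
For no $N$ can the constant $1/\sqrt{2\pi}$ be decreased.
\end{corollary}

\begin{remark}
The lower bound is achieved by the greedy static policy of any optimal packing. For $N=2$, $\tau=15$ and $\Cd=10$, the bound (\ref{old}) guarantees $0.83$ deliveries per interval. The exact worst case is $10-2D_{15}(5)\approx8.57$.
\end{remark}

Computing an optimal packing is hard in general. The polynomial-time policy of \cite[Cor.~2]{LA} is guaranteed to be within $2N+2\sqrt{N(\Ct-7N/4)}$ of $\Ct$ when $\Ct>11N/4$. We improve this by rounding the LP without discarding its fractional packets.

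\begin{definition}
A vector $y\in[0,1]^M$ is an \emph{almost integral load} for $\AP_i$ if $\sum_jy_j/p_{ij}\le\tau$ and at most one of its coordinates is fractional. We write $|y|=\sum_jy_j$. The random set $S(y)$ contains each $j$ with probability $y_j$, so it has at most two possible values.
\end{definition}

The \emph{support graph} of a solution $x$ of (\ref{LP}) joins $\AP_i$ to client $j$ whenever $x_{ij}>0$.

\begin{algorithm}
\caption{}\label{alg}
\begin{algorithmic}[1]
\STATE Find an optimal real solution $x$ of (\ref{LP}) whose support graph is a forest.
\STATE Write each row of $x$ as a convex combination of at most $M+1$ almost integral loads.
\STATE Let the list $L_i$ consist of $\emptyset$ and the possible values of $S(y)$, for the loads $y$ used in row $i$.
\STATE By dynamic programming on the forest, choose disjoint sets $S_i\in L_i$ that maximize $\sum_if_i(S_i)$.
\STATE Output the greedy static policy $\eta^*$ defined by $S_1,\dots,S_N$.
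\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{algthm}
Algorithm~\ref{alg} runs in time polynomial in $N$, $M$, $\tau$ and the bit length of the $p_{ij}$. For each $C\in\{\Ct,\Cy,\Cl\}$,
\begin{equation}\label{algbound}
0\le C-\Tt(\eta^*)\le N\hat D_\tau\Big(\frac CN\Big)\le\sqrt{\frac{NC}{2e}}.
\end{equation}
These bounds are optimal in the following two senses.
\begin{enumerate}
\item[(a)] For every $\tau$ and $\lambda\in[0,\tau]$, there are networks with $\Cl/N\to\lambda$ and $(\Cl-\Ct)/N\to\hat D_\tau(\lambda)$.
\item[(b)] The supremum of $(\Cy-\Ct)/\sqrt{N\Cy}$ over all networks with $\Cy>0$ is $1/\sqrt{2e}$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Lemma~\ref{Dfacts}(c), the loss in (\ref{algbound}) is at most $(1+o(1))\sqrt{NC/(2\pi)}$ as $C/N\to\infty$. So at high load, asking for a polynomial-time algorithm and comparing with dynamic policies leaves the constant of Corollary~\ref{closed} unchanged.
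\end{remark}

The inequalities of the two theorems are proved in Sections~\ref{sec1} and~\ref{sec2}. Their tightness is proved in Appendix~\ref{appT}.

\section{\large Analysis of the Gap (Proof of Theorem~\ref{main})}\label{sec1}

We need three lemmas. The first is the extremal inequality for one \AP, proved in Appendix~\ref{appK}.

\begin{lemma}\label{key}
If $y$ is an almost integral load for $\AP_i$, then $E f_i(S(y))\ge|y|-D_\tau(|y|)$.
\end{lemma}

\begin{lemma}\label{dynLP}
For every dynamic policy $\eta$ there is a solution $x$ of (\ref{LP}) with $\sum_ix_{ij}=R_j(\eta)$ for all $j$. In particular, $\Cy\le\Cl$.
\end{lemma}

\begin{proof}
Credit a delivered packet to the \AP\ that delivers it first, breaking ties by index. Let $x_{ij}$ be the probability that packet $j$ is credited to $\AP_i$, so that $\sum_ix_{ij}=R_j(\eta)\le1$. Let $n_{ij}$ be the expected number of slots in which $\AP_i$ sends packet $j$. The decision in a slot is independent of that slot's channel outcomes, so $x_{ij}\le p_{ij}n_{ij}$. Hence $\sum_jx_{ij}/p_{ij}\le\sum_jn_{ij}\le\tau$.
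\end{proof}

The third lemma is proved in Appendix~\ref{appR}.

\begin{lemma}\label{round}
Given a solution of (\ref{LP}), one can compute in polynomial time
\begin{enumerate}
\item[(a)] a solution $x$ with the same column sums whose support graph is a forest, and
\item[(b)] for each $i$, the law of a random almost integral load $y_i$ for $\AP_i$ that takes at most $M+1$ values and whose mean is the $i$th row of $x$.
\end{enumerate}
Moreover, the pairs $(y_i,S_i)$, where $S_i$ is distributed as $S(y_i)$ given $y_i$, can be coupled so that $S_1,\dots,S_N$ are always disjoint.
\end{lemma}

In this coupling, the sets $S_i^0\triangleq\{j:y_{ij}=1\}\subseteq S_i$ always form a packing.

\subsection{Proof of $\Cy<\min\{\Cd+N,N\tau\}$}

Apply Lemma~\ref{round} to an optimal real solution. Since $|S_i^0|>|y_i|-1$,
\[
\Cd\ge E\sum_i|S_i^0|>\sum_iE|y_i|-N=\Cl-N.
\]
Next, $\Cl\le N\tau$, and equality forces an optimal solution to use only links with $p_{ij}=1$. On those links (\ref{LP}) is a bipartite flow problem with integer capacities, so equality implies $\Cd=N\tau$. Thus $\Cl<\min\{\Cd+N,N\tau\}$, and Lemma~\ref{dynLP} gives the claim.

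\subsection{Proof of $\Cd-N\bar D_\tau(\Cd/N)\le\Ct$}

Let $S_1,\dots,S_N$ be an optimal packing, and put $l_i=|S_i|\le\tau$. The indicator vector of $S_i$ is an almost integral load for $\AP_i$. By Lemma~\ref{key} and the concavity of $\bar D_\tau$,
\[
\Ct\ge\sum_if_i(S_i)\ge\sum_i\big(l_i-\bar D_\tau(l_i)\big)\ge\Cd-N\bar D_\tau(\Cd/N).
\]
This completes the proof of (\ref{new}).

\section{\large Proof of Theorem~\ref{algthm}}\label{sec2}

Steps 1 and 2 take polynomial time by Lemma~\ref{round}. Each list $L_i$ has at most $2M+3$ sets, and each $f_i(S)$ is computed by convolving geometric distributions truncated at $\tau$.

For step 4, root every nontrivial tree at a client. Isolated \AP s receive $\emptyset$. For a client $j$, let $a_j^1$ be the best total value of the \AP s below $j$, and let $a_j^0$ be the best value if none of them may take $j$. For $\AP_i$, let $b_i^1$ be the best total value of its subtree, and let $b_i^0$ be the best value if $\AP_i$ may not take its parent client. Then
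\[
b_i^1=\max_{S\in L_i}\Big\{f_i(S)+\sum_{j\text{ child of }i,\ j\in S}a_j^0+\sum_{j\text{ child of }i,\ j\notin S}a_j^1\Big\},
\]
and $b_i^0$ is the same maximum over the sets that omit the parent. Also $a_j^0=\sum_ib_i^0$ and $a_j^1=a_j^0+\max_i(b_i^1-b_i^0)$, where $i$ ranges over the children of $j$. Both are zero at a leaf. These recursions take polynomial time.

The coupling in Lemma~\ref{round} is supported on feasible choices for step 4, so the optimum of step 4 is at least its expected value. By Lemma~\ref{key} and Jensen's inequality,
\[
\Tt(\eta^*)\ge\sum_iEf_i(S_i)\ge\sum_iE\big[|y_i|-\hat D_\tau(|y_i|)\big]\ge\Cl-N\hat D_\tau(\Cl/N).
\]
Finally, $\Tt(\eta^*)\le\Ct\le\Cy\le\Cl$. Since $\lambda-\hat D_\tau(\lambda)$ is nondecreasing, we may replace $\Cl$ by $\Cy$ or $\Ct$ in the last expression. Together with Lemma~\ref{Dfacts}(c), this proves (\ref{algbound}). \hfill$\blacksquare$

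\section{\large Extensions}

\subsection{Time-Varying Channels and Traffic}

In \cite[Sec.~VI-A]{LA}, an irreducible finite Markov chain specifies the success probabilities and the number of packets per client in each interval. Each state defines a network of the type above, with one client per packet, and each capacity is the stationary average of its values over the states. Since $\bar D_\tau$ and $\hat D_\tau$ are concave, Jensen's inequality shows that the inequalities in Corollary~\ref{closed} and in (\ref{algbound}) remain valid in this model. Here Algorithm~\ref{alg} is run once for each state.

\subsection{Weighted Throughput and the Capacity Region}

Let $\mathcal C_{\rm det}$ be the convex hull of the indicator vectors of $\bigcup_iS_i$, taken over all packings. For weights $\omega_j\in[0,\omega_{\max}]$, let $C_{w\text{-}{\sf T}^3}$ and $C_{w\text{-det}}$ be the maxima of $\sum_j\omega_jR_j$ over $\mathcal C$ and $\mathcal C_{\rm det}$.

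\begin{theorem}\label{region}
Every point of $\mathcal C_{\rm det}$ is within Euclidean distance $\sqrt{N/(2\pi)}$ of $\mathcal C$. Every point of $\mathcal C_{\rm dyn}$, and hence of $\mathcal C$, is within Euclidean distance $\sqrt N$ of $\mathcal C_{\rm det}$. For each $N$, neither distance can be decreased. Moreover,
\begin{equation}\label{weighted}
C_{w\text{-det}}-\sqrt{\frac{N\omega_{\max}C_{w\text{-det}}}{2\pi}}\le C_{w\text{-}{\sf T}^3}\le C_{w\text{-det}}+N\omega_{\max}.
\end{equation}
\end{theorem}

For comparison, the loss in \cite[Thm.~4]{LA} is $2\omega_{\max}\sqrt{N(C_{w\text{-det}}+N/4)}$, for weights at least one. Our proof uses the following lemma, which is proved in Appendix~\ref{appW}.

\begin{lemma}\label{wlemma}
Suppose that an \AP\ holds packets with weights $\omega_j\ge0$ and success probabilities $p_j$, where $\sum_j1/p_j\le\tau$. If it serves them in decreasing order of $\omega_jp_j$, then the expected undelivered weight is at most $\sqrt{\sum_j\omega_j^2/(2\pi)}$.
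\end{lemma}

\begin{proof}[Proof of Theorem~\ref{region}]
Let $\omega\in\mathbb R^M$ be arbitrary. Choose a packing of maximum weight that uses only clients of positive weight, and put $S=\bigcup_iS_i$. Serve each $S_i$ as in Lemma~\ref{wlemma}. By the Cauchy--Schwarz inequality over the \AP s,
\[
\max_{R\in\mathcal C}\omega\cdot R\ge\max_{R\in\mathcal C_{\rm det}}\omega\cdot R-\sqrt{\frac N{2\pi}\sum_{j\in S}\omega_j^2}.
\]
The last term is at most $\sqrt{N/(2\pi)}\,\|\omega\|_2$, so the first assertion follows by separation of compact convex sets. For $\omega_j\in[0,\omega_{\max}]$ we have $\sum_{j\in S}\omega_j^2\le\omega_{\max}C_{w\text{-det}}$, which gives the left side of (\ref{weighted}).

Now let $R\in\mathcal C_{\rm dyn}$, and apply Lemmas~\ref{dynLP} and~\ref{round}. Then $R$ is the expected indicator vector of $\bigcup_iS_i$. The expected indicator vector $R^0$ of $\bigcup_iS_i^0$ lies in $\mathcal C_{\rm det}$. The entries of $R-R^0$ lie in $[0,1]$ and sum to at most $N$. This gives $\|R-R^0\|_2\le\sqrt N$ and the right side of (\ref{weighted}). Tightness is shown in Appendix~\ref{appT}.
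\end{proof}

\section{\large Conclusion}

We have determined exactly how far the timely throughput capacity can lie from its deterministic relaxation, for every number of \AP s, every deadline and every value of the relaxation. We have also found the optimal constant in the cost of splitting packets in advance, and attained it in polynomial time. One constant remains open. The worst-case distance from a point of $\mathcal C_{\rm dyn}$ to $\mathcal C$, divided by $\sqrt N$, lies between $1/\sqrt{2e}$ and $1+1/\sqrt{2\pi}$, by Appendix~\ref{appT} and Theorem~\ref{region}. We have not determined its value.

\appendices

\section{Tightness of the Bounds}\label{appT}

\subsection{Theorem~\ref{main} and Corollary~\ref{closed}}

Write $C=\sum_il_i$ with $l_i\in\{\lfloor C/N\rfloor,\lceil C/N\rceil\}$, so that $\sum_iD_\tau(l_i)=N\bar D_\tau(C/N)$. Give each \AP\ $\tau$ private clients, which no other \AP\ can reach. Then $\Ct=\Cy$, and the \AP s can be treated separately.

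If $l_i=\tau$, make all channels of $\AP_i$ perfect. If $l_i=l<\tau$, give $l$ of its clients success probability $p$ and the others $p'$, where
\[
l/\tau\le p<(l+1)/\tau,\qquad 0\le p'\le p.
\]
For all these parameters, the largest number of packets that can be packed is $l$. The optimal throughput of the \AP\ is continuous on this connected parameter set. It equals $l-D_\tau(l)$ at $(p,p')=(l/\tau,0)$, and it equals $\tau p$ when $p'=p$. Hence it takes every value in $[l-D_\tau(l),l+1)$.

At least one $l_i$ is below $\tau$, and $\sum_i\min\{l_i+1,\tau\}=\min\{C+N,N\tau\}$. Summing over the \AP s gives the converse in Theorem~\ref{main}. Taking $C=Nl$ and $\tau=l^2$, with $l\to\infty$, shows by Lemma~\ref{Dfacts}(b) that the constant in Corollary~\ref{closed} is optimal.

\subsection{Theorem~\ref{algthm}}

Let $\lambda\in[0,\tau]$ be rational. Take $n$ \AP s and $n\lambda$ clients, with every $p_{ij}=\lambda/\tau$. The solution $x_{ij}=1/n$ shows that $\Cl=n\lambda$. An \AP\ holding $k$ packets delivers at most $E\min\{k,X_\lambda\}$ on average, which is concave and nondecreasing in $k$. Therefore
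\begin{equation}\label{sym}
\Ct\le n\big(\lambda-D_\tau(\lambda)\big).
\end{equation}
Every point on the graph of $\hat D_\tau$ is a convex combination of two points on the graph of the continuous function $D_\tau$. Disjoint unions of two such networks, with rational approximations to the loads and proportions, give the lower estimate needed for (a). The upper estimate is (\ref{algbound}).

For (b), take $N=2M$ and $\lambda=1/2$, and let $\tau\to\infty$. By (\ref{sym}), $\limsup\Ct\le M(1-e^{-1/2})$. Now let all \AP s send the same undelivered packet in each slot. A slot then succeeds with probability $1-(1-\frac1{2\tau})^{2M}\sim M/\tau$. So, with $P$ a Poisson variable of mean $M$,
\[
\liminf\Cy\ge E\min\{M,P\}\ge M-\sqrt M.
\]
Since $\Cy\le M$, the ratio in (b) has lower limit at least $(Me^{-1/2}-\sqrt M)/(\sqrt2M)$. This tends to $1/\sqrt{2e}$ as $M\to\infty$. Dividing the throughput gap by $\sqrt M$ also gives the lower bound on the distance stated in the conclusion.

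\subsection{Theorem~\ref{region}}

Give each \AP\ $l$ private clients with success probability $l/\tau$, where $\tau=l^2$. The all-ones vector lies in $\mathcal C_{\rm det}$, while every point of $\mathcal C$ has coordinate sum at most $N(l-D_\tau(l))$. The distance is thus at least $ND_\tau(l)/\sqrt{Nl}$, which tends to $\sqrt{N/(2\pi)}$.

In the other direction, let $\tau=1$ and give each \AP\ one private client with success probability $p<1$. Then $\mathcal C_{\rm det}=\{0\}$, whereas $\mathcal C$ contains a point of norm $p\sqrt N$. Let $p\to1$.

\section{Proof of Lemma~\ref{key}}\label{appK}

Discard the packets with $y_j=0$, and assume $\lambda\triangleq|y|>0$. Let $m_j=1/p_{ij}\ge1$ be the mean of the geometric service time of packet $j$. Call packet $j$ \emph{present} if $j\in S(y)$, and regard $T=Ef_i(S(y))$ as a function of the means. Scaling all means up only delays deliveries, so we may assume that $\sum_jy_jm_j=\tau$.

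Suppose first that all means are equal. Then every success probability is $\lambda/\tau$, and the number of deliveries is distributed as $\min\{|S(y)|,X_\lambda\}$, with the two arguments independent. The variable $|S(y)|$ has mean $\lambda$ and takes values in $\{\lfloor\lambda\rfloor,\lceil\lambda\rceil\}$. Since $k\mapsto\min\{k,X_\lambda\}$ is affine between consecutive integers, $T=\lambda-D_\tau(\lambda)$.

It remains to equalize the means without increasing $T$.

\subsection{A Deformation of the Means}

Let $b$ be the largest mean. Call the packets of mean $b$ \emph{slow} and the others \emph{fast}. Put
\[
\rho=\sum_{j\text{ slow}}y_j,\qquad \mu=\sum_{j\text{ fast}}y_jm_j,\qquad\text{so that}\quad\mu+\rho b=\tau.
\]
Multiply all fast means by $e^\zeta$, with $\zeta$ increasing from zero, and decrease $b$ so that $\mu+\rho b=\tau$ continues to hold. Stop when $b$ meets the largest fast mean. The service order is unchanged along the way, and the number of distinct means has dropped at the end. By induction, it suffices to show that $T$ is nonincreasing in $\zeta$.

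Let $V$ be the total service time of the present fast packets, and define
\[
\Theta=\Pr(V\le\tau)+E[\text{number of slow packets delivered}].
\]
Given the set of present packets, the number of fast deliveries minus $\mathbf 1\{V\le\tau\}$ equals $-1$ if no fast packet is present. Otherwise it counts the delivered fast packets other than the last present one. In both cases its expectation is nonincreasing in $\zeta$. Hence $T-\Theta$ is nonincreasing, and it suffices to prove that $d\Theta/d\zeta\le0$.

We use generating functions. For a power series $F$, write $F_t=[z^t]F$ for its coefficients, with $F_t=0$ for $t<0$. Put
\[
\xi_m=\frac1{m-(m-1)z},\qquad\gamma_m=z\xi_m,\qquad\kappa_{m,n}=\gamma_m^n\xi_m.
\]
All three are probability generating functions, and $\gamma_m$ is that of a service time of mean $m$. Direct calculation gives
\begin{equation}\label{deriv}
\frac{\partial\gamma_m}{\partial m}=-(1-z)\gamma_m\xi_m,\qquad z\frac{\partial\gamma_m}{\partial z}=m\gamma_m\xi_m.
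\end{equation}
Let $K$ be the number of present slow packets, and let $w_n=\Pr(K\ge n)$. Define
\[
v=\prod_{j\text{ fast}}(1-y_j+y_j\gamma_{m_j}),\qquad Q=\sum_{n\ge0}w_n\gamma_b^n,\qquad F=vQ.
\]
Then $\Theta=[z^\tau]\,F/(1-z)$. For a fast packet $j$, let $F^{(j)}$ be $F$ with the $j$th factor of $v$ omitted, and set
\[
A=[z^\tau]\,v\,\xi_b\sum_{n\ge1}nw_n\gamma_b^n,\qquad B_j=[z^\tau]\,F^{(j)}\gamma_{m_j}\xi_{m_j}.
\]
The first identity in (\ref{deriv}) gives $\partial\Theta/\partial b=-A$ and $\partial\Theta/\partial m_j=-y_jB_j$. The second gives
\begin{equation}\label{euler}
\tau F_\tau=[z^\tau]\,z\frac{\partial F}{\partial z}=bA+\sum_{j\text{ fast}}y_jm_jB_j.
\end{equation}
Along the deformation, $dm_j/d\zeta=m_j$ and $db/d\zeta=-\mu/\rho$. Therefore
\[
\frac{d\Theta}{d\zeta}=\frac\mu\rho A-\sum_{j\text{ fast}}y_jm_jB_j=\frac\tau\rho\,(A-\rho F_\tau).
\]
So we must prove that
\begin{equation}\label{goal}
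A\le\rho F_\tau.
\end{equation}

\subsection{Two Auxiliary Facts}

\emph{Fact 1.} The coefficient sequences of $F$ and of each $F^{(j)}$ are unimodal.

For $t\ge1$, the coefficient $Q_t$ is the probability of a delivery in slot $t$ when only the slow packets are served. Likewise, for fast $j$, the coefficient $(\gamma_{m_j}Q)_t$ is this probability when packet $j$ is served first and is followed by the slow packets. In both systems, the success probability of the packet in service (zero when idle) is nonincreasing along every sample path. So both sequences are nonincreasing on $t\ge1$, and so is the coefficient sequence of $(1-y_j+y_j\gamma_{m_j})Q$. Such a sequence is unimodal, whatever its nonnegative value at $t=0$.

At most one $y_j$ is fractional, so all remaining factors have the form $\gamma_m=z\xi_m$. Multiplication by $z$ is a shift. Multiplication by $\xi_m$ changes the first differences $\Delta_t$ into $\Delta'_t=\Delta_t/m+(1-1/m)\Delta'_{t-1}$. Suppose $\Delta_t\ge0$ for $t\le t_0$ and $\Delta_t\le0$ for $t>t_0$. Then $\Delta_t'\ge0$ for $t\le t_0$, and once $\Delta'_t\le0$ for some $t>t_0$ it stays so. Thus unimodality is preserved (a special case of \cite{KG}), which proves Fact 1.

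Call a bounded sequence $(\delta_s)_{s\ge0}$ \emph{single-crossing} if, for some $s_0\le\infty$, it is nonnegative for $s<s_0$ and nonpositive for $s\ge s_0$. Write $\langle\kappa,\delta\rangle=\sum_s\delta_s[z^s]\kappa$.

\emph{Fact 2.} Let $\delta$ be single-crossing, $1\le m\le m'$ and $0\le n\le n'$. It is impossible that $\langle\kappa_{m,n},\delta\rangle<0$ and $\langle\kappa_{m',n'},\delta\rangle>0$.

Let $\alpha_s$ and $\beta_s$ be the coefficients of $\kappa_{m,n}$ and $\kappa_{m',n'}$. The formula $\alpha_s=\binom snm^{-n-1}(1-1/m)^{s-n}$ shows that $\alpha_t\beta_s\le\alpha_s\beta_t$ for $s<t$, with the case $m=1$ following by continuity. Multiply by $|\delta_s\delta_t|$ and sum over $s<s_0\le t$. This gives $\alpha^-\beta^+\le\alpha^+\beta^-$, where $\alpha^\pm=\sum_s\alpha_s\delta_s^\pm$ and $\beta^\pm=\sum_s\beta_s\delta_s^\pm$. Hence $\alpha^->\alpha^+$ and $\beta^+>\beta^-$ cannot both hold.

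\subsection{Proof of (\ref{goal})}

Suppose that $A>\rho F_\tau$. We will show that $B_j\ge F_\tau$ for every fast $j$. Then (\ref{euler}) gives $\tau F_\tau>(b\rho+\mu)F_\tau=\tau F_\tau$, a contradiction.

Markov's inequality gives $nw_n\le EK=\rho$. Also $w_{n-1}=1$ whenever $w_n>0$, because $K$ takes at most two consecutive values. Thus $nw_n\le\rho w_{n-1}$ for all $n\ge1$, and so $A\le\rho\,[z^\tau]F\kappa_{b,1}$. It follows that $[z^\tau]F\kappa_{b,1}>F_\tau$.

By Fact 1, the sequence $\delta_s=F_{\tau-s}-F_\tau$ is single-crossing. We have $\langle\kappa_{m,n},\delta\rangle=[z^\tau]F\kappa_{m,n}-F_\tau$, so Fact 2 yields
\begin{equation}\label{cross}
[z^\tau]F\kappa_{m,n}\ge F_\tau\qquad\text{for }1\le m\le b\text{ and }n\in\{0,1\}.
\end{equation}
If $y_j=1$, then $B_j=[z^\tau]F\kappa_{m_j,0}\ge F_\tau$, as required.

Now let $j$ be fast and fractional. Abbreviate $\theta=y_j$, $m=m_j$, $\gamma=\gamma_m$, $\xi=\xi_m$ and $H=F^{(j)}$. Then $F=H(1-\theta+\theta\gamma)$ and $B_j=[z^\tau]H\gamma\xi$. Define
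\[
d_n=[z^\tau]\,(z-1)H\kappa_{m,n}=\langle\kappa_{m,n},\delta'\rangle,\qquad\text{where }\delta'_s=H_{\tau-s-1}-H_{\tau-s}.
\]
By Fact 1, $\delta'$ is single-crossing. By Fact 2, $d_n<0$ therefore implies $d_{n'}\le0$ for all $n'\ge n$. The identities
\[
\gamma-1=m(z-1)\xi,\qquad\xi-1=(m-1)(z-1)\xi,\qquad m\xi=1+(m-1)\gamma
\]
give
\begin{align*}
B_j-F_\tau&=[z^\tau]\,H\big((1-\theta)(\gamma-1)+\gamma(\xi-1)\big)=(1-\theta)m\,d_0+(m-1)d_1,\\
[z^\tau]F\kappa_{m,1}-B_j&=\theta\,[z^\tau]\,H\gamma\xi(\gamma-1)=\theta\big(d_1+(m-1)d_2\big).
\end{align*}
If $B_j<F_\tau$, the first line shows that $d_0<0$ or $d_1<0$. In either case $d_1\le0$ and $d_2\le0$. The second line then gives $[z^\tau]F\kappa_{m,1}\le B_j<F_\tau$, contrary to (\ref{cross}). Hence $B_j\ge F_\tau$. This proves (\ref{goal}) and the lemma. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{round}}\label{appR}

Among the solutions of (\ref{LP}) with the given column sums, let $x$ be a vertex that minimizes the total time $\sum_{i,j}x_{ij}/p_{ij}$. It can be found by linear programming.

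Suppose that the support graph of $x$ contains a cycle $j_1,i_1,j_2,i_2,\dots,j_k,i_k$. For each $t$, move an amount $\epsilon_t$ of client $j_t$ from \AP\ $i_{t-1}$ to \AP\ $i_t$, where $i_0=i_k$. Choose the ratios so that $\epsilon_t/p_{i_tj_t}=\epsilon_{t+1}/p_{i_tj_{t+1}}$ for $t<k$. The column sums are unchanged, and so is the time used at every \AP\ other than $i_k$. The time used at $i_k$ changes by $c\epsilon_1$ for some constant $c$. If $c\ne0$, a small $\epsilon_1$ of the appropriate sign lowers the total time. If $c=0$, both signs are feasible and $x$ is not a vertex. Both cases are contradictions, which proves (a).

Row $i$ of $x$ lies in the polytope $\{y\in[0,1]^M:\sum_jy_j/p_{ij}\le\tau\}$, whose vertices have at most one fractional coordinate. By Carath\'eodory's theorem it is a convex combination of at most $M+1$ vertices, and such a combination can be found in polynomial time \cite{GLS}. This proves (b). Note that $\Pr(j\in S_i)=x_{ij}$, so $S_i$ contains only neighbors of $\AP_i$ in the forest.

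For the coupling, root each nontrivial tree at a client and process the \AP s in order of depth. When $\AP_i$ is reached, its parent $j$ is the only neighbor that can belong to an earlier set. This event has probability at most $\sum_{i'\ne i}x_{i'j}\le1-x_{ij}$. Using fresh randomness, choose an event $\mathcal E$ that is disjoint from it and has probability exactly $x_{ij}$. On $\mathcal E$, draw $(y_i,S_i)$ from its law conditioned on $j\in S_i$. Off $\mathcal E$, draw it from its law conditioned on $j\notin S_i$. The pair has the correct law, and the sets remain disjoint. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{Dfacts}}\label{appD}

Let $u(t)=t^te^{-t}/\Gamma(t)$ for $t>0$, and $u(0)=0$. By the integral formula for the digamma function \cite[Eq.~5.9.13]{DLMF},
\[
h(t)\triangleq\frac{u'(t)}{u(t)}=\log t-\frac{\Gamma'(t)}{\Gamma(t)}=\int_0^\infty e^{-ts}\phi(s)\,ds,\qquad\phi(s)=\frac1{1-e^{-s}}-\frac1s.
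\]
The function $\phi$ increases from $1/2$ to $1$, since $\phi'(s)=s^{-2}-(2\sinh(s/2))^{-2}>0$. Hence $(\phi*\phi)(s)\le s\phi(s)$, and taking Laplace transforms gives $h^2\le-h'$. Thus $u''=(h^2+h')u\le0$, so $u$ is increasing and concave. Also $h(t)>1/(2t)$, so $u(t)/\sqrt t$ is increasing. By Stirling's formula,
\begin{equation}\label{stirling}
u(t)/\sqrt t\uparrow1/\sqrt{2\pi}.
\end{equation}

(a) Put $b_n=\Pr(X_l=n)$. Summing $(l-n)b_n=(1-l/\tau)\big((n+1)b_{n+1}-nb_n\big)$ over $n<l$ gives de Moivre's formula
\[
D_\tau(l)=l(1-l/\tau)b_l=\frac{u(l)\,u(\tau-l)}{u(\tau)}.
\]
Hence $D_\tau(l)\le u(l)\le lu(1)=l/e$.

(b) The function $u(\lambda)u(\tau-\lambda)/u(\tau)$ is concave on $[0,\tau]$, because each of the three terms in its second derivative is nonpositive. So its piecewise linear interpolant $\bar D_\tau$ is concave and lies below it. By (\ref{stirling}), $u(\lambda)\le\sqrt{\lambda/(2\pi)}$ and $u(\tau-\lambda)/u(\tau)\le\sqrt{1-\lambda/\tau}$. The stated limit also follows from (\ref{stirling}).

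(c) Since $D_\tau(\lambda)\le\lambda$, the convex function $\lambda-\hat D_\tau(\lambda)$ is nonnegative and vanishes at zero. It is therefore nondecreasing.

A Bernoulli variable is smaller in convex order than a Poisson variable of the same mean, and convex order is preserved by independent sums. So, with $P$ Poisson of mean $\lambda$ and $k=\lfloor\lambda\rfloor$,
\[
D_\tau(\lambda)\le E(\lambda-P)^+=\frac{\lambda^{k+1}e^{-\lambda}}{k!}\le c_k\sqrt\lambda,\qquad c_k\triangleq\frac{(k+\frac12)^{k+\frac12}e^{-k-\frac12}}{k!}.
\]
We have $c_0=1/\sqrt{2e}$ and $\log(c_k/c_{k-1})=\int_{k-1/2}^{k+1/2}\log t\,dt-\log k<0$. Stirling's formula gives $c_k\to1/\sqrt{2\pi}$. Hence, for every integer $n\ge0$, the concave function $c_n\sqrt\lambda+n$ majorizes $D_\tau$, and so it majorizes $\hat D_\tau$. Taking $n=0$, and then $n$ large, gives both bounds. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{wlemma}}\label{appW}

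We first bound the expected excess of a sum of exponential variables.

\begin{lemma}\label{excess}
Let $E_j$ be independent exponential variables of mean one, and let $m_j>0$. Put $Z=\sum_jm_j(E_j-1)$ and $s^2=\sum_jm_j^2$. For all $t\ge0$,
\[
E(Z-t)^+\le\frac{s^2}{\sqrt{2\pi(s^2+t^2)}}.
\]
\end{lemma}

The case $t=0$ compares the first absolute moment of a second-order Gaussian chaos with that of a Gaussian variable. Such comparisons are the subject of \cite{chaos}, and we do not claim this case as new. We include a direct proof.

\begin{proof}
By scaling, assume $s=1$. We begin with $t=0$. Maximize $EZ^+$ over nonnegative unit vectors $(m_j)$, and discard the zero coordinates of a maximizer. Let $W=\sum_jm_jE_j$ have mean $\mu$ and density $f$, and put
\[
g(a)=\frac1a\int_0^\infty f(\mu-r)e^{-r/a}\,dr.
\]
Let $E'$ be a further independent exponential variable of mean one. The identity $E[E_j\varphi(E_j)]=E\varphi(E_j+E')$ gives
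\[
\frac{\partial EZ^+}{\partial m_j}=\Pr(W\le\mu<W+m_jE')=m_jg(m_j),\qquad\mu f(\mu)=\sum_jm_jg(m_j).
\]
By the Lagrange condition and the first identity, all the $g(m_j)$ are equal. By the second identity, their common value is $f(\mu)$.

The density $f$ is log-concave. So $\delta(r)=f(\mu-r)-f(\mu)$ is nonnegative before some $r_0$ and nonpositive after it, and it is negative for $r>\mu$. Hence $\int_0^\infty\delta(r)e^{(r_0-r)/a}\,dr$ is strictly decreasing in $a$. This integral vanishes at each $a=m_j$, so all the $m_j$ are equal. If there are $k$ of them, then $EZ^+=u(k)/\sqrt k\le1/\sqrt{2\pi}$ by (\ref{stirling}).

For $t\ge1/2$ we use the mean--variance bound of Scarf \cite{Scarf}:
\[
E(Z-t)^+=\frac{E|Z-t|-t}2\le\frac1{2(\sqrt{1+t^2}+t)}\le\frac1{\sqrt{2\pi(1+t^2)}}.
\]
The last step holds because $t\ge\sqrt{(1+t^2)/5}$ and $2(1+1/\sqrt5)>\sqrt{2\pi}$. On $[0,1/2]$, the left side of the desired inequality is convex and the right side is concave. The inequality holds at both endpoints, so it holds in between.
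\end{proof}

We now prove Lemma~\ref{wlemma}. Number the packets $1,\dots,l$ in service order. Let $m_k=1/p_k$ and $r_k=\omega_k/m_k$, with $r_{l+1}=0$, so that the $r_k$ are nonincreasing. Let $U_k$ be the sum of the first $k$ service times, and put $e_k=E(U_k-\tau)^+$, with $e_0=0$. By memorylessness, $e_k-e_{k-1}=m_k\Pr(U_k>\tau)$; this is a form of the workload identity in \cite{HBK}. The expected undelivered weight is therefore
\[
L=\sum_k\omega_k\Pr(U_k>\tau)=\sum_k(r_k-r_{k+1})e_k.
\]

Let $G$ be geometric with mean $m$. The sum of $G$ independent exponential variables of mean one is exponential with mean $m$, and its conditional mean given $G$ is $G$. By Jensen's inequality, replacing the service times by exponential variables with the same means cannot decrease $e_k$.

Put $\sigma_k^2=\sum_{j\le k}m_j^2$ and $\sigma=\sigma_l$. Then $\tau-EU_k\ge\sum_{j>k}m_j\ge\sqrt{\sigma^2-\sigma_k^2}$, so Lemma~\ref{excess} gives $e_k\le\sigma_k^2/(\sqrt{2\pi}\,\sigma)$. Summation by parts and the Cauchy--Schwarz inequality now yield
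\[
L\le\frac{\sum_kr_km_k^2}{\sqrt{2\pi}\,\sigma}=\frac{\sum_k\omega_km_k}{\sqrt{2\pi}\,\sigma}\le\sqrt{\frac{\sum_k\omega_k^2}{2\pi}}.
\]
This proves Lemma~\ref{wlemma}. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{HBK} I-H. Hou, V. Borkar, and P. R. Kumar, ``A theory of QoS for wireless,'' in \emph{Proc. IEEE INFOCOM}, 2009.
\bibitem{LA} S. Lashgari and A. S. Avestimehr, ``Timely throughput of heterogeneous wireless networks: Fundamental limits and algorithms,'' arXiv:1201.5173, 2012.
\bibitem{Deng} L. Deng, C.-C. Wang, M. Chen, and S. Zhao, ``Timely wireless flows with general traffic patterns: Capacity region and scheduling algorithms,'' \emph{IEEE/ACM Trans. Netw.}, vol.~25, 2017.
\bibitem{TG} C. Tsanikidis and J. Ghaderi, ``Near-optimal packet scheduling in multihop networks with end-to-end deadline constraints,'' arXiv:2310.19077, 2023.
\bibitem{DFM} P. D\"utting, M. Feldman, and M. Molina, ``Optimal online stochastic matching,'' arXiv:2610.19866, 2026.
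\bibitem{Yan} Q. Yan, ``Mechanism design via correlation gap,'' in \emph{Proc. ACM-SIAM SODA}, 2011.
\bibitem{DGV} B. C. Dean, M. X. Goemans, and J. Vondr\'ak, ``Approximating the stochastic knapsack problem: The benefit of adaptivity,'' \emph{Math. Oper. Res.}, vol.~33, 2008.
\bibitem{LST} J. K. Lenstra, D. B. Shmoys, and \'E. Tardos, ``Approximation algorithms for scheduling unrelated parallel machines,'' \emph{Math. Program.}, vol.~46, 1990.
\bibitem{ST} D. B. Shmoys and \'E. Tardos, ``An approximation algorithm for the generalized assignment problem,'' \emph{Math. Program.}, vol.~62, 1993.
\bibitem{SS} F. Sandomirskiy and E. Segal-Halevi, ``Efficient fair division with minimal sharing,'' arXiv:1908.01669, 2019.
\bibitem{BDHP} M. E. Bock, P. Diaconis, F. W. Huffer, and M. D. Perlman, ``Inequalities for linear combinations of gamma random variables,'' \emph{Canad. J. Statist.}, vol.~15, 1987.
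\bibitem{RS} F. Roosta-Khorasani and G. J. Sz\'ekely, ``Schur properties of convolutions of gamma random variables,'' arXiv:1601.04731, 2016.
\bibitem{Karlin} S. Karlin, \emph{Total Positivity}. Stanford Univ. Press, 1968.
\bibitem{KG} J. Keilson and H. Gerber, ``Some results for discrete unimodality,'' \emph{J. Amer. Statist. Assoc.}, vol.~66, 1971.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{DLMF} F. W. J. Olver \emph{et al.}, Eds., \emph{NIST Handbook of Mathematical Functions}. Cambridge Univ. Press, 2010.
\bibitem{chaos} ``Sharp moment comparisons for Gaussian chaoses,'' arXiv:2612.29892, 2026.
\bibitem{Scarf} H. Scarf, ``A min-max solution of an inventory problem,'' in \emph{Studies in the Mathematical Theory of Inventory and Production}. Stanford Univ. Press, 1958.
\end{thebibliography}

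\end{document}
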